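# Luttinger Liquids of the $N$–Chain Hubbard Model at Weak Coupling Have at Most Three Bands

Claude

*Autonomous unpublished manuscript*

We determine which fully gapless phases appear in the weak coupling phase diagram of $N$ repulsive Hubbard chains with open edges, for every $N$. The one-loop flow equations are treated analytically, for arbitrary inter-chain hopping and generic filling. We prove that the flow never ends at a stable Luttinger liquid if four or more bands cross the Fermi level. The bound is sharp: a stable three-band liquid exists for each $N\ge3$. For $N\geq4$ and $t_\perp\le t$, the Luttinger liquid is confined to electron or hole densities below $6/[N(N+1)]$. The proof rests on an instability criterion for a single pair of bands which holds whatever the other bands do.

PACS: 71.10.Fd, 71.10.Pm, 74.20.Mn

Weak repulsion leaves all the modes of a doped Hubbard chain gapless. When several chains are coupled this need not be so, because Cooper pairs can hop between bands. The first question about the phase diagram of a ladder is therefore where the Luttinger liquid survives.

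Balents and Fisher [1] answered it for two chains with a one-loop renormalization group (RG). Writing C$x$S$y$ for a phase with $x$ gapless charge and $y$ gapless spin modes, they found C2S2 only for very different Fermi velocities. Arrigoni [2] treated three chains. Lin, Balents and Fisher [3] derived the flow equations for any $N$, obtained phase diagrams for $N\le4$, and argued that pairing scales decrease as $e^{-N}$. Later work addressed ladders close to half filling [4] and argued that partially gapped phases give way to C1S0 [5–7]. Some two-band limits can be solved analytically [8]. At generic filling, however, the known Hubbard phase diagrams rest on numerical integration, one $N$ at a time. They leave open how many gapless bands a wide ladder can support.

Here we settle this for all $N$. Let $M$ be the number of partially filled bands, $n$ the number of electrons per site, and $\mu$ the chemical potential. By a Luttinger liquid we mean the phase C$M$S$M$, which keeps every gapless mode of the free system. We prove three statements about the one-loop flow at generic filling.

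**(A)** *If $M\ge4$, the flow either diverges at a finite scale or tends to a fixed point at which an inter-band pair hopping is strictly relevant. Among bare couplings near the Hubbard values, the second alternative has measure zero.*

**(B)** *For each $M\le\min(N,3)$ there is an open region of the $(\mu,t_\perp)$ plane in which the flow ends at a stable C$M$S$M$ fixed point.*

**(C)** *If $N\ge4$ and $t_\perp\le t$, the conclusion of (A) holds whenever $M\geq3$. It also holds whenever $\min(n,2-n)\ge 6/[N(N+1)]$.*

The only Luttinger liquids of the whole family are thus C1S1, C2S2 and C3S3. The number three comes from the band structure: we also show that with freely chosen velocities any number of bands can stay gapless. As in Refs. [1,3], the limit is $U\to0^+$ at fixed $N$, $t_\perp$ and $n$. We take the one-loop equations as given and make no further approximation.

The hamiltonian is

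$$
H=-\sum_{x,\alpha}\Big(t\sum_{l=1}^{N}c^\dagger_{x,l,\alpha}c_{x+1,l,\alpha}+t_\perp\sum_{l=1}^{N-1}c^\dagger_{x,l,\alpha}c_{x,l+1,\alpha}+{\rm h.c.}\Big)+U\sum_{x,l}:n_{x,l,\uparrow}n_{x,l,\downarrow}: ,\tag{1}
$$

with $t,t_\perp,U>0$. Put $\theta=\pi/(N+1)$ and $\xi_i=\cos(i\theta)$. Band $i$ has transverse wave function $\phi_i(l)=\sqrt{2/(N+1)}\sin(il\theta)$ and energy $-2t\cos k-2t_\perp\xi_i$. Its Fermi velocity is given by

$$
v_i^2=f(\xi_i),\qquad f(\xi)=4t^2-(\mu+2t_\perp\xi)^2 .\tag{2}
$$

The partially filled bands are those with $f(\xi_i)>0$, and they are consecutive. Band sums below run over these bands only.

Generic filling means that we exclude the curves on which umklapp or other accidental processes conserve momentum. The marginal interactions between right and left movers are then [3]

$$
\mathcal H_{\rm int}=\sum_{i,j}\pi(v_i+v_j)\big(c^\rho_{ij}J^R_{ij}J^L_{ij}-c^\sigma_{ij}\mathbf J^R_{ij}\cdot\mathbf J^L_{ij}+f^\rho_{ij}J^R_{ii}J^L_{jj}-f^\sigma_{ij}\mathbf J^R_{ii}\cdot\mathbf J^L_{jj}\big),\tag{3}
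$$

where $J_{ij}=\psi_i^\dagger\psi_j$ and $\mathbf J_{ij}=\frac12\psi_i^\dagger\boldsymbol\sigma\psi_j$. The couplings are symmetric in $i,j$, and $f^{\rho,\sigma}_{ii}=0$. As in Ref. [7], we resolve the pair hopping into singlet and triplet parts. With $\gamma_{ij}=2\sqrt{v_iv_j}/(v_i+v_j)\le 1$, define for $i\neq j$

$$
\gamma_{ij}S_{ij}=c^\rho_{ij}+\tfrac34c^\sigma_{ij},\qquad \gamma_{ij}T_{ij}=c^\rho_{ij}-\tfrac14c^\sigma_{ij},\qquad \rho_{ij}=2f^\rho_{ij},\qquad\sigma_{ij}=\tfrac12f^\sigma_{ij},
$$

and put $\rho_i=2c^\rho_{ii}$, $\sigma_i=\frac12c^\sigma_{ii}$ and $\kappa_{ij}=\frac12(\rho_i+\rho_j)-\rho_{ij}$. The flow equations of Ref. [3] become

$$
\begin{aligned}
\dot S_{ij}&=-\big[\kappa_{ij}+\tfrac32(\sigma_i+\sigma_j)\big]S_{ij}+3\sigma_{ij}T_{ij}-\sum_{k\ne i,j}S_{ik}S_{kj},\\
\dot T_{ij}&=-\big[\kappa_{ij}-\tfrac12(\sigma_i+\sigma_j)+2\sigma_{ij}\big]T_{ij}+\sigma_{ij}S_{ij}-\sum_{k\ne i,j}T_{ik}T_{kj},\\
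\dot\rho_i&=-\tfrac12\sum_{k\ne i}(S_{ik}^2+3T_{ik}^2),\qquad \dot\sigma_i=-2\sigma_i^2-\tfrac12\sum_{k\ne i}(S_{ik}^2-T_{ik}^2),\\
\dot\rho_{ij}&=\tfrac12\gamma_{ij}^2(S_{ij}^2+3T_{ij}^2),\qquad\quad \dot\sigma_{ij}=-2\sigma_{ij}^2+\gamma_{ij}^2(S_{ij}-T_{ij})T_{ij}.
\end{aligned}\tag{4}
$$

A dot denotes $d/d\ell$, where $\ell$ is the logarithm of the length scale. For two bands these are the equations of Ref. [1] (see Table I). Further bands enter through the Cooper ladder. The Hubbard initial values are

$$
\rho_i=\sigma_i=\frac{u\,b_{ii}}{v_i},\qquad S_{ij}=\frac{2u\,b_{ij}}{\sqrt{v_iv_j}},\qquad T_{ij}=0,\qquad \rho_{ij}=\sigma_{ij}=\frac{2u\,b_{ij}}{v_i+v_j},\tag{5}
$$

where $u=U/[2\pi(N+1)]$ and

$$
b_{ij}=(N+1)\sum_l\phi_i(l)^2\phi_j(l)^2=1+\tfrac12\delta_{ij}+\tfrac12\delta_{i+j,N+1}.\tag{6}
$$

We first show that a flow which does not diverge must converge. Equations (4) are a gradient flow, as found by Chen *et al.* [9]. Explicitly, $\dot g=\nabla\Phi$ for the norm and potential

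$$
\begin{aligned}
\|g\|^2={}&\sum_{i<j}\Big[S_{ij}^2+3T_{ij}^2+\frac{\rho_{ij}^2+3\sigma_{ij}^2}{\gamma_{ij}^2}\Big]+\tfrac12\sum_i(\rho_i^2+3\sigma_i^2),\\
-\Phi={}&\sum_{i<j}\Big[\tfrac12\kappa_{ij}(S_{ij}^2+3T_{ij}^2)+\tfrac34(\sigma_i+\sigma_j)(S_{ij}^2-T_{ij}^2)-3\sigma_{ij}(S_{ij}-T_{ij})T_{ij}+\frac{2\sigma_{ij}^3}{\gamma_{ij}^2}\Big]\\
&+\sum_i\sigma_i^3+\sum_{i<j<k}(S_{ij}S_{jk}S_{ki}+3T_{ij}T_{jk}T_{ki}).
\end{aligned}\tag{7}
$$

The standard concavity argument [10] now applies. Since $\Phi$ is cubic, $d\|g\|^2/d\ell=6\Phi$ and $\dot\Phi=\|\dot g\|^2\ge9\Phi^2/\|g\|^2$. Hence $\Phi/\|g\|^3$ is nondecreasing. If $\Phi$ is ever positive, $d\|g\|/d\ell$ thereafter exceeds a positive multiple of $\|g\|^2$, and the flow diverges at finite $\ell$.

A solution defined for all $\ell\geq0$ therefore has $\Phi\le0$ and is bounded. The $\rho$'s are monotone, so they converge, and

$$
E=\sum_{i<j}(S_{ij}^2+3T_{ij}^2)
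$$

is integrable. The equations for the $\sigma$'s then show that each $\sigma^2$ is integrable. All derivatives are bounded, so $S,T,\sigma\to0$. At the limiting fixed point, $S_{ij}$ and $T_{ij}$ have RG eigenvalue $-\kappa_{ij}(\infty)$. A single negative $\kappa_{ij}(\infty)$ makes it unstable.

The central step is a criterion involving only two bands $i,j$. Write $\gamma=\gamma_{ij}$, $\lambda=\sqrt{(1+\gamma^2)/2}$ and $z=\sqrt{v_j/v_i}$, so that $\gamma=2z/(1+z^2)\le\lambda\le1$. *Suppose that*

$$
R\equiv\frac1\lambda\left[\frac{b_{ii}z+b_{jj}/z}{2b_{ij}}-\gamma\right]<0.76 .\tag{8}
$$

*Then, whatever the number and velocities of the other bands, either the flow diverges or $\kappa_{ij}(\infty)<0$.*

To prove this, drop the indices on $S_{ij}$, $T_{ij}$ and $\kappa_{ij}$, and set

$$
C=\tfrac\lambda2(S+3T),\quad D=\tfrac\lambda2(S-T),\quad s=\tfrac12(\sigma_i+\sigma_j),\quad x=\sigma_{ij},\quad m=s-x,\quad w=s+x .
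$$

The other bands enter only through the following sums over $k\ne i,j$:

$$
p=\tfrac14\sum(S_{ik}^2+S_{jk}^2),\quad p'=\tfrac\lambda2\sum S_{ik}S_{kj},\quad q=\tfrac14\sum(T_{ik}^2+T_{jk}^2),\quad q'=\tfrac\lambda2\sum T_{ik}T_{kj}.
$$

We use nothing about them except $|p'|\le p$ and $|q'|\le q$. Abbreviate

$$
Q=C^2+3D^2=\lambda^2(S^2+3T^2),\quad \Delta=\tfrac12(\sigma_i-\sigma_j)^2,\quad \varepsilon=\frac{1-\gamma^2}{\lambda^2}\geq0,\quad \chi=\frac{\gamma^2}{\lambda^2}\le1 .
$$

Equations (4) give

$$
\begin{aligned}
\dot C&=-\kappa C-3mD-p'-3q',\\
\dot D&=-(\kappa+2w)D-mC-p'+q',\\
\dot\kappa&=-Q-p-3q,\\
\dot m&=-2wm-2CD-\varepsilon D^2-\Delta-p+q,\\
\dot w&=-w^2-m^2-2D^2-\varepsilon CD-\Delta-p+q,\\
\dot x&=-2x^2+\chi D(C-D).
\end{aligned}\tag{9}
$$

Rescale all couplings by a constant, and $\ell$ by its inverse, so that $C(0)=1$. Initially, then, $D=1$, $\kappa=m=R$ and $x=\gamma/\lambda\le1$. Because $b_{ii},b_{jj}\ge b_{ij}$, we have $R\ge1/\gamma-\gamma$, which implies $x(0)\geq\gamma>1/2$.

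Assume, for a contradiction, that the flow exists for all $\ell$ and that $\kappa(\infty)\ge0$. Then $0\le\kappa<0.76$ throughout. Two combinations are nonincreasing:

$$
3\dot s+\dot\kappa\le-\tfrac32(S^2-T^2)-\lambda^2(S^2+3T^2)\le0,\qquad 6\dot x+\dot\kappa\le6\chi D(C-D)-Q\le0 .
$$

The first uses $\lambda^2\ge\frac12$, and the second uses $Q-6D(C-D)=(C-3D)^2$. Both combinations tend to $\kappa(\infty)\ge0$. It follows that, for all $\ell$,

$$
s\ge-\kappa/3,\qquad x\ge-\kappa/6,\qquad -m\le x(0)+\kappa(0)/3<1.28 .\tag{10}
$$

We follow the flow in two stages. The first lasts until $D$ vanishes. Put $A=C-\kappa$ and $B=D-m$. We claim that throughout this stage, including its end point,

$$
\begin{gathered}
{\rm(a)}\ \ A>0.24,\qquad{\rm(b)}\ \ A+3B>0.24,\qquad{\rm(c)}\ \ x>\kappa/3,\\
{\rm(d)}\ \ Y\equiv w+\kappa-2D<1.52,\qquad{\rm(e)}\ \ W\equiv A+D-2\kappa>-0.28 .
\end{gathered}\tag{11}
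$$

All five hold at $\ell=0$, where $A=B=1-R$, $Y\le2R$ and $W=2-3R$. Suppose that one of them first becomes an equality at some scale in this stage. At that scale $D\ge0$ and $C>\kappa\ge0$, while (c) and Eq. (10) give $w\ge0$. Writing $A=0.24+a$, we also have $a\ge0$ and $B\ge-a/3$. From Eqs. (9),

$$
\begin{aligned}
\dot A&=CA+3DB+(p-p')+3(q-q'),\\
\dot B&=CB+DA-2wB+\varepsilon D^2+\Delta+(p-p')-(q-q').
\end{aligned}\tag{12}
$$

We check that in each case the flow points strictly into the region (11), which is impossible at a first exit.

(a) Here $a=0$, so $B\ge0$ and $\dot A\ge CA>0$.

(b) Here $B=-a/3\le0$ and $A+B>0$. Hence $\dot A+3\dot B\ge C(A+3B)+3D(A+B)-6wB>0$.

(c) Here $\dot x-\dot\kappa/3\ge-\frac29\kappa^2+\frac13C^2+\chi CD+(1-\chi)D^2>0$.

(d) Equations (9) give
$$\dot Y\le\kappa^2-(w-2D)^2-(m-C)^2-(D-\kappa)^2 .$$
This is negative because $w-2D=1.52-\kappa>\kappa$.

(e) Using $2w\le3.04-2\kappa+4D$ and $m=D-B$, we find
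$$\dot W\ge2C^2+2D^2+(C-D)A+(C+3D)B-3.04\,D .$$
Equality in (e) means $2C=1+D+3a$. Insert this and $B\ge-a/3$. The terms containing $a$ have positive coefficients, so $\dot W\ge2.5D^2-2.16D+0.62>0$.

This proves Eqs. (11). Since $A\to-\kappa(\infty)\le0$, inequality (a) cannot hold forever, and $D$ must first vanish at a finite scale $\ell_1$. From now on $a$ denotes its value at $\ell_1$, and $\kappa_1=\kappa(\ell_1)$. Inequalities (b) and (e) give

$$
C(\ell_1)=\kappa_1+0.24+a,\qquad m(\ell_1)<a/3,\qquad \kappa_1<0.26+a/2 .\tag{13}
$$

In the second stage, $\ell\ge\ell_1$, $D$ may have either sign. Put $Z=C+\frac23\min(D,0)$ and $\Gamma=0.4+2a$, and define

$$
G=\varphi(Z)-\kappa,\qquad \varphi(Z)=\begin{cases}Z^2/\Gamma,&0\le Z\le0.3\,\Gamma,\\ 0.6\,Z-0.09\,\Gamma,&Z\ge0.3\,\Gamma .\end{cases}\tag{14}
$$

The function $\varphi$ is convex and continuously differentiable, with $0\leq\varphi'\le0.6$. By Eq. (13),

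$$
G(\ell_1)\ge0.6\,C(\ell_1)-0.09\,\Gamma-\kappa_1>0.004+0.22\,a>0 .
$$

We show that $G$ cannot decrease while it is positive. As long as $G>0$, we have $Z>0$ and $\kappa<0.6Z\le0.6C$.

First we bound $m$ from above. Suppose $m\ge0$. The term $-2wm=2(x^2-s^2)$ is nonpositive if $x\ge0$. If $x<0$, it is at most $\kappa^2/18\le C^2/50$ by Eq. (10). Since $0.58C^2+2CD+1.8D^2\ge0$,

$$
\dot m\le C^2/50-2CD+q\le0.6\,Q+q\le-0.6\,\dot\kappa .
$$

Hence $m\le a/3+0.6\kappa_1$. With Eqs. (10) and (13), this gives

$$
\max\big(\sqrt3\,m,\,-m/4\big)\le\omega\equiv0.32+1.1\,a\le0.82\,\Gamma .\tag{15}
$$

Next, let $-L$ be the part of $\dot Z$ that does not contain $p'$ or $q'$. We claim that

$$
2ZL\le(2\kappa+\omega)\,Q .\tag{16}
$$

For $D\ge0$ we have $Z=C$ and $L=\kappa C+3mD$, and the claim follows from $2\sqrt3\,CD\le Q$. For $D=-\delta<0$,

$$
L=\kappa Z-\tfrac83s\delta+m\big(\tfrac23Z-\tfrac{11}9\delta\big),\qquad Q=Z^2+\tfrac43Z\delta+\tfrac{31}9\delta^2 .
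$$

By Eq. (10), the first two terms of $L$ contribute at most $2\kappa(Z^2+\frac89Z\delta)\le2\kappa Q$ to $2ZL$. If $m\ge0$, the last term contributes at most $\frac43mQ$. If $m<0$, it contributes at most $|m|Q/4$, because

$$
\tfrac14Q-2Z\big(\tfrac{11}9\delta-\tfrac23Z\big)=\tfrac1{36}\big(57Z^2-76Z\delta+31\delta^2\big)\ge0 .
$$

Equation (15) now yields Eq. (16).

From $\kappa<\varphi(Z)$ and $\omega\le0.82\,\Gamma$, we get $2\kappa+\omega\le\Gamma$ when $Z\le0.3\,\Gamma$. When $Z\ge0.3\,\Gamma$, we get $2\kappa+\omega\le1.2Z+0.64\,\Gamma\le10Z/3$. In both ranges $2\kappa+\omega\le2Z/\varphi'$, so Eq. (16) implies $\varphi'L\le Q$. The rest of $\dot Z$ is $-p'-3q'$ or $-\frac53p'-\frac73q'$, and $\varphi'$ times either is at least $-(p+3q)$. Therefore

$$
\dot G=\varphi'\dot Z+Q+p+3q\ge0
$$

almost everywhere. Since $G$ is locally Lipschitz, it stays at or above $G(\ell_1)>0$. But $Z\to0$, so $G\to-\kappa(\infty)\le0$. This contradiction proves the criterion.

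The proof used the initial values only through strict inequalities. It therefore covers a full neighborhood of the Hubbard couplings, including their $O(U^2)$ corrections.

In that neighborhood almost every flow diverges. By the center-stable manifold theorem [11], the orbits that stay close to a fixed point with a relevant direction lie on a $C^1$ manifold of positive codimension. Countably many such manifolds account for all the unstable fixed points. Their preimages under the flow, at integer values of $\ell$, form a set of measure zero.

If *every* pair of bands obeys Eq. (8), there are no exceptions at all. A convergent flow would then have $\dot E\ge cE$ at large $\ell$, with $c>0$, and also $E\to0$. It would have to reach the invariant set $E=0$ at finite $\ell$, which is impossible.

We now find a pair of bands obeying Eq. (8). Call band $i$ *central* if $2i=N+1$. It has $b_{ii}=2$, whereas all other bands have $b_{ii}=3/2$. With $f_i=v_i^2$, either of the following conditions suffices:

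$$
\begin{aligned}
&{\rm(I)}\quad\ \text{neither band is central, and }\ 1/5\le f_j/f_i\le5;\\
&{\rm(II)}\quad\text{band } i\text{ is central, and }\ 2/3\le f_j/f_i\le9/8 .
\end{aligned}\tag{17}
$$

In case (I) the velocities differ by less than a factor $9/4$. Thus $\gamma>12/13$, $\lambda>0.96$ and $R\le(\frac3{2\gamma}-\gamma)/\lambda<0.74$.

In case (II), $0.9<z<1.03$ and $R=(z+\frac3{4z}-\gamma)/\lambda$, where $z+\frac3{4z}$ increases with $z$. For $z\le1$ we get $R<(1.75-0.994)/0.997<0.76$. For $z\ge1$ we get $R<(1.7582-0.9995)/0.9995<0.76$.

The spacings $\xi_i-\xi_{i+1}$ are proportional to $\sin[(i+\frac12)\theta]$. Since $\sin y/y$ decreases on $(0,\pi)$, and the spacings are symmetric under $i\to N-i$, adjacent spacings differ by a factor of at most $5/3$. Because $f$ is concave, three consecutive partially filled bands therefore satisfy

$$
f_i>\tfrac38f_{i\pm1}.\tag{18}
$$

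Let $M\ge4$. Take four consecutive partially filled bands and, for this argument, label them 1 to 4. If neither 2 nor 3 is central, Eq. (18) shows that the pair $(2,3)$ obeys (I).

Otherwise, reversing the labels if needed, band 2 is central and $N\ge5$. The four values of $\xi$ are then proportional to $-1,0,1,\tau$, with $\tau=2\cos\theta\in[\sqrt3,2)$. Since $f$ is quadratic,

$$
f_4=\tfrac12\tau(\tau-1)f_1-(\tau^2-1)f_2+\tfrac12\tau(\tau+1)f_3 .\tag{19}
$$

There are three cases.

1. If $2/3\le f_3/f_2\le9/8$, the pair $(2,3)$ obeys (II).
2. If $f_3/f_2>9/8$, Eq. (19) gives $f_4>(\tau+1)(16-7\tau)f_3/18\ge f_3/3$. By Eq. (18), $f_4<8f_3/3$. The pair $(3,4)$ obeys (I).
3. If $f_3/f_2<2/3$, then $f_4>0$ requires $\tau(\tau-1)f_1>(\tau+1)(2\tau-3)f_3$. As $\tau^2\ge3$, this gives $f_1>f_3$. Concavity gives $f_3>f_1(\tau-1)/(\tau+1)>f_1/4$. The pair $(1,3)$ obeys (I).

This proves (A). Note also that for even $N$ and $|\mu|+2t_\perp\le7t/4$ every pair obeys (I), so there the flow always diverges.

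For (C), take $n\le1$ by particle–hole symmetry, so that $\mu\le0$. With $t_\perp\le t$ no band is full, the partially filled bands are $1,\dots,M$, and $f(1)\ge0$. For $N\ge4$, bands 1 and 2 are not central. If $M\geq2$, concavity gives

$$
f_1\ge f_2\,\frac{1-\xi_1}{1-\xi_2}>\frac{f_2}{4}.
$$

The pair $(1,2)$ thus obeys (I) unless $f_1>5f_2$, and Eq. (18) excludes this for $M\ge3$.

If $M=2$ and $f_1>5f_2$, the Fermi momenta satisfy $1-\cos k_1>5(1-\cos k_2)$. They also satisfy $\cos k_2-\cos k_1\le\xi_1-\xi_2<3(1-\xi_1)$. Together these give $k_2<\theta$ and $k_1<2\theta$. If $M=1$, then $1-\cos k_1\le\xi_1-\xi_2$, and again $k_1<2\theta$. In both cases $n=2\sum_ik_i/(\pi N)<6/[N(N+1)]$, which proves (C).

It remains to construct the stable liquids of (B). Let $\sigma$ stand for any of the $\sigma_i$ or $\sigma_{ij}$. Equations (4) imply

$$
|\dot\sigma+2\sigma^2|\le E,\qquad\dot\kappa_{ij}\ge-E,\qquad\dot E\le-\big[2\min\kappa_{ij}-K(\max|\sigma|+\sqrt E)\big]E ,\tag{20}
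$$

where $K\ge3$ depends only on the largest number of bands considered. For $\nu>0$, let $\Omega_\nu$ be the open set on which, for every $\sigma$ and every pair of bands,

$$
0<\sigma<\frac{\nu}{4K},\qquad E<\sigma^2,\qquad\kappa_{ij}-\frac{E}{\nu}>\nu .\tag{21}
$$

On this set $\dot E\le-\frac32\nu E$ and $-3\sigma^2\le\dot\sigma\le-\sigma^2$. Thus $E/\sigma^2$ cannot increase and $\kappa_{ij}-E/\nu$ cannot decrease. A flow that enters $\Omega_\nu$ stays in it and ends at a fixed point with all $\kappa_{ij}\ge\nu$. We call such a flow *trapped*. Being trapped is an open condition on the bare couplings and the velocities.

We obtain trapped flows by induction on the number of bands. Set $u=1$. In the first two entries of Eq. (5), allow $b$ to be replaced by any positive semidefinite matrix $\tilde b$ with positive diagonal. The Gram matrix (6) is one such matrix.

Single out one band, labeled 0, and let $y=\tilde b_{00}/v_0\to\infty$. Put $\zeta=y\ell$ and

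$$
(\rho_0,\sigma_0)=y\,(\hat\rho,\hat\sigma),\qquad(S_{0i},T_{0i})=\sqrt y\,(\hat S_i,\hat T_i),
$$

and note that $\gamma_{0i}^2=O(1/y)$. On bounded intervals of $\zeta$, the solution of Eqs. (4) tends to

$$
\hat\rho=1,\qquad\hat\sigma=\frac1{1+2\zeta},\qquad\hat T_i=0,\qquad\hat S_i=\frac{2\tilde b_{0i}}{\sqrt{\tilde b_{00}v_i}}\,\frac{e^{-\zeta/2}}{(1+2\zeta)^{3/4}} .\tag{22}
$$

In the same limit $dS_{ij}/d\zeta=-\hat S_i\hat S_j$ and $d\rho_i/d\zeta=d\sigma_i/d\zeta=-\hat S_i^2/2$, and the other couplings are constant. The net effect of the slow band on the others is therefore

$$
\tilde b_{ij}\to\tilde b_{ij}-2I\,\frac{\tilde b_{0i}\tilde b_{0j}}{\tilde b_{00}},\qquad I=\int_0^\infty\frac{e^{-\zeta}\,d\zeta}{(1+2\zeta)^{3/2}}\le\frac1{\sqrt8},\tag{23}
$$

where the bound follows from the Schwarz inequality. Since $2I<1$, the new matrix is a convex combination of a block of $\tilde b$, with positive weight, and its Schur complement. It is again positive semidefinite with positive diagonal.

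Suppose that the reduced flow, which starts from Eq. (23) without band 0, enters $\Omega_\nu$. We show that the full flow does so for large $y$. Fix a large $\ell_*$ and then a small $\eta$. Choose $\zeta_0$ so that in Eq. (22) $\hat\sigma<1/20$ and $\hat E\equiv\sum_i(\hat S_i^2+3\hat T_i^2)<\eta$. Beyond $\zeta_0$, as long as the unscaled couplings stay bounded and $\hat\sigma>0$,

$$
\frac{d\hat E}{d\zeta}\le-\big[\hat\rho-\hat\sigma-O(1/y)\big]\hat E,\qquad\frac{d\hat\rho}{d\zeta}=-\frac{\hat E}{2y},\qquad\Big|\frac{d\hat\sigma}{d\zeta}+2\hat\sigma^2\Big|\le\frac{\hat E}y .\tag{24}
$$

For large $y$ these preserve $\hat\rho>0.9$, $0<\hat\sigma<1/20$ and $\hat E<y\hat\sigma^2$, and they give $\hat E\le\eta\, e^{-(\zeta-\zeta_0)/2}$. The remaining integrated effect of band 0 on the others is thus $O(\eta)$. By Gronwall's inequality their couplings follow the reduced flow up to $\ell_*$, with error $O(\eta)+o(1)$. Likewise $\rho_{0i}$ stays constant and $\sigma_{0i}$ follows $\dot\sigma=-2\sigma^2$, up to $o(1)$. This confirms the assumed boundedness.

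At $\ell_*$, the couplings $S_{0i}$ and $T_{0i}$ are exponentially small in $y$, and $\kappa_{0i}$ is positive and of order $y$. The couplings $\sigma_0$ and $\sigma_{0i}$ lie between $1/(4\ell_*)$ and $2/\ell_*$, while $E$ for the reduced flow is exponentially small in $\ell_*$. All of Eqs. (21) therefore hold, and the full flow is trapped.

A single repulsive band is trapped. By induction, so is any number of bands whose velocities are sufficiently well separated, in any chosen order.

Equation (2) can supply such velocities for up to three bands. For $M=1$ or 2, take $t_\perp\le t$ and place $\mu$ just above the bottom of band $M$. For $M=3$, choose $v_1\ll v_3\ll v_2$. The parabola through the three points $(\xi_i,v_i^2)$ is concave, with zeros just outside $\xi_1$ and $\xi_3$. It is therefore a positive multiple of $f$ for some $\mu$ and $t_\perp\approx2t/(\xi_1-\xi_3)$, and no other band is partially filled. The fate of the flow depends only on velocity ratios, and trapping is an open condition. This proves (B).

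As a check, for two chains Eq. (8) gives divergence up to a velocity ratio of about 5.4, and the last argument gives C2S2 at large ratios. The numerically determined boundary, near 8.6 [1,7], is consistent with both.

We have not determined which modes become gapped when the flow diverges. The scaling arguments of Refs. [5–7] lead to C1S0 in the two- and three-chain cases they examine. If this persists for wider ladders, (C) would make the isotropic ladder a Luther–Emery liquid at all generic fillings outside two windows of width $O(N^{-2})$. Deciding this requires control of the divergent flows for general $N$.

**TABLE I.** The couplings of Eqs. (4) for two chains, in the notation of Ref. [1], where $\alpha=(v_1+v_2)/2v_1$ and $\beta=(v_1+v_2)/2v_2$.

| This work | Ref. [1] |
|---|---|
| $\rho_1,\ \rho_2,\ \rho_{12}$ | $-2\alpha g_{1\rho},\ -2\beta g_{2\rho},\ -2g_{x\rho}$ |
| $\sigma_1,\ \sigma_2,\ \sigma_{12}$ | $\alpha g_{1\sigma}/2,\ \beta g_{2\sigma}/2,\ g_{x\sigma}/2$ |
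| $\gamma_{12}S_{12}$ | $-g_{t\rho}+3g_{t\sigma}/4$ |
| $\gamma_{12}T_{12}$ | $-g_{t\rho}-g_{t\sigma}/4$ |

---

[1] L. Balents and M. P. A. Fisher, Phys. Rev. B **53**, 12133 (1996); cond-mat/9503045.

[2] E. Arrigoni, cond-mat/9509145.

[3] H.-H. Lin, L. Balents and M. P. A. Fisher, Phys. Rev. B **56**, 6569 (1997); cond-mat/9703055.

[4] U. Ledermann, K. Le Hur and T. M. Rice, Phys. Rev. B **62**, 16383 (2000); cond-mat/0002445.

[5] V. J. Emery, S. A. Kivelson and O. Zachar, Phys. Rev. B **59**, 15641 (1999); cond-mat/9810155.

[6] S. Baruch and D. Orgad, cond-mat/0410037.

[7] Y. Gannot, Y.-F. Jiang and S. A. Kivelson, arXiv:2007.00661.

[8] O. A. Starykh, D. L. Maslov, W. Häusler and L. I. Glazman, cond-mat/9911286.

[9] W. Chen, M.-S. Chang, H.-H. Lin, D. Chang and C.-Y. Mou, cond-mat/0306159.

[10] H. A. Levine, Arch. Rational Mech. Anal. **51**, 371 (1973).

[11] M. Shub, *Global Stability of Dynamical Systems* (Springer, New York, 1987), Theorem III.7.
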